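\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inftyone}{\ensuremath{(\infty,1)}}
\newcommand{\strong}[1]{\textbf{\textup{#1}}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
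\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Out}{Out}

\title{The classical homotopy category is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every locally small category with zero morphisms, concrete or not, is equivalent to a full subcategory of the category of topological spaces and homotopy classes of maps.
More strongly, every locally small pointed \inftyone-category embeds fully faithfully in the \inftyone-category of topological spaces localised at homotopy equivalences.
The spaces involved can be chosen to be compactly generated, Hausdorff, and weakly contractible.
Over one fixed base space, zero morphisms are not needed.
We also show that every pointed presentable \inftyone-category is a localisation of the ordinary category of topological spaces.
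\end{abstract}

\maketitle

\section*{Introduction}

Write $\Ho(\Top)$ for the classical homotopy category, consisting of arbitrary topological spaces and homotopy classes of continuous maps.
It is the homotopy category of the \inftyone-category $\cH$ obtained from $\Top$ by inverting the homotopy equivalences.
(Weak homotopy equivalences are \emph{not} inverted.)
Low \cite{Low} has shown that $\cH$ and $\Ho(\Top)$ are cartesian closed.
We take up a complementary question about their structure: which categories can be found inside them?

Freyd \cite{Freyd} proved that $\Ho(\Top)$ is not concrete, that is, it has no faithful functor to sets.
The same goes for many other homotopy categories, including that of spectra \cite{DL}.
The representation theorems known to us, however, only reach concrete categories.
Koubek \cite{Koubek}, following Trnkov\'a \cite{Trnkova}, represented every concrete category by paracompact Hausdorff spaces and all the non-constant maps between them.
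Prze\'zdziecki \cite{Przezdziecki} embedded the category of graphs in the homotopy category of CW complexes, fully up to null-homotopic maps; this covers all concrete categories if the measurable cardinals are bounded.
As for arbitrary locally small categories, Ku\v{c}era \cite{Kucera} showed that each is a quotient of a concrete category, but by a congruence constructed for the purpose.

There is one evident constraint.
Between two path-connected spaces there is exactly one null-homotopic class, and these classes are stable under composition on either side.
Thus any full subcategory of $\Ho(\Top)$ consisting of path-connected spaces has \strong{zero morphisms}.
We will see that there is no other constraint, even when all higher homotopies are taken into account.
\begin{itemize}
\item Every locally small \inftyone-category with a zero object is equivalent to a full subcategory of $\cH$ consisting of weakly contractible compactly generated Hausdorff spaces (theorem~\ref{thm:main}).
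\item A category is equivalent to a full subcategory of $\Ho(\Top)$ consisting of path-connected spaces if and only if it is locally small and has zero morphisms (corollary~\ref{cor:ordinary}).
\item There is a single Hausdorff space $B$ such that \emph{every} locally small \inftyone-category is equivalent to a full subcategory of $\cH_{/B}$ (theorem~\ref{thm:base}).
\item Every presentable \inftyone-category is a localisation of $\Top_{/B}$, and every pointed one is a localisation of $\Top$ (theorem~\ref{thm:localisation}).
\end{itemize}
For example, the stable homotopy category, the derived category of any ring, and every locally small abelian category are equivalent to full subcategories of $\Ho(\Top)$.
Moreover, all of this happens among the spaces that become trivial when weak homotopy equivalences are inverted.
Under Vop\v{e}nka's principle, the corresponding statement for CW complexes is false (remark~\ref{rem:vopenka}).

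The link between point-set constructions and homotopy theory is the following observation.
If every continuous real-valued function on a non-empty space $T$ is constant, then a map from $T$ to a double mapping cylinder must stay at one height.
Using Low's omnibus function space, we deduce that mapping out of $T$ preserves \emph{all} homotopy colimits.
Such spaces therefore behave like representable presheaves, and a category of them brings its presheaves of \inftyone-groupoids along into $\cH$.
We show that any ordinary category in which each object has only a set of outgoing morphisms can be realised by such spaces, and that presheaves on these very special categories already account for every locally small \inftyone-category.
Finally, attaching a cone to the underlying set of each space turns the unwanted constant maps into a single zero morphism.

We use quasicategories, as in \cite{HTT}.
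To make sense of large ones we fix a Grothendieck universe, whose members are called \strong{small} and whose ordinals form the ordered set $\Ord$.
A \strong{class} is a set of cardinality at most that of $\Ord$.
Topological spaces are small, and the categories to be embedded are understood to have only a class of objects up to equivalence, as is clearly necessary.
No further set-theoretic hypothesis is used.
We write $\cS$ for the \inftyone-category of small Kan complexes and $\cS_*$ for its pointed version.

\subsection*{Acknowledgements and disclaimer}

The omnibus function space is taken from \cite{Low}.
The technique of gluing pieces of Cook's continuum along relations belongs to Trnkov\'a, Koubek, and their school \cite{Trnkova,Koubek,PT}, in whose work rigid spaces without non-constant real-valued functions also appear.
Our way of eliminating such functions imitates Bing \cite{Bing}.
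Lemma~\ref{lem:recognition} is standard, lemma~\ref{lem:ordinals} is in the spirit of \cite{Kucera}, and lemma~\ref{lem:flattening} uses the flattening construction of Dwyer and Kan \cite{DK}.

We do not claim that the embedding of a category $\cC$ preserves limits or colimits that exist in $\cC$.
We do not know whether the spaces can be chosen to be paracompact.

\section{Colimits and the omnibus function space}

Let $\Map(X,Y)$ be the Kan complex whose $n$-simplices are the continuous maps $|\Delta^n| \times X \to Y$.
We take $\cH$ to be the homotopy-coherent nerve of the resulting simplicial category.
By \cite[Proposition~1.3.4.7]{HA}, this is the localisation of $\Top$ at the homotopy equivalences.

Since $|\Delta^n| \times {-}$ preserves colimits in $\Top$, the functor $\Map(-,Y)$ takes disjoint unions to products and double mapping cylinders to homotopy pullbacks.
These constructions therefore give small coproducts and pushouts in $\cH$.
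It follows that $\cH$ has all small colimits, and that a functor out of $\cH$ preserves them as soon as it preserves these two kinds \cite[\S 4.4.2]{HTT}.
It also follows that the spaces homotopy equivalent to compactly generated Hausdorff spaces are closed under small colimits in $\cH$.

Let $T$ and $Y$ be spaces, and write $\Hom(T,Y)$ for the set of continuous maps.
For open $N \subseteq T$ and $V \subseteq Y$, put $S(N,V) = \{ g \in \Hom(T,Y) : g(N) \subseteq V \}$.
A point of the \strong{omnibus function space} $E(T,Y)$ is a pair $(f,\Phi)$, where $f \in \Hom(T,Y)$ and $\Phi$ is a filter on $\Hom(T,Y)$, subject to two conditions:
\begin{itemize}
\item every member of $\Phi$ contains $f$;
\item whenever $f(t)$ lies in an open set $V$, there is an open $N \ni t$ with $S(N,V) \in \Phi$.
\end{itemize}
The sets $O_S = \{ (f,\Phi) : S \in \Phi \}$, for $S \subseteq \Hom(T,Y)$, form a basis of the topology.
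Pushing filters forward makes $E(T,Y)$ functorial in $Y$.
We need the following case of \cite[Theorem~2.2]{Low}: evaluation induces a weak homotopy equivalence, natural in $Y$,
\begin{equation}
\label{eq:low}
\Sing E(T,Y) \to \Map(T,Y).
\end{equation}

Say that $T$ is \strong{functionally trivial} if it is non-empty and every continuous map $T \to \mathbb{R}$ is constant.

\begin{lemma}
\label{lem:open}
Let $T$ be functionally trivial and let $t_0 \in T$.
Let $h : Y \to \mathbb{R}$ be continuous, and let $U$ be the preimage under $h$ of an open set.
Then $E(T,U) \to E(T,Y)$ is a homeomorphism onto the subset $\{ (f,\Phi) : f(t_0) \in U \}$, and this subset is open.
\end{lemma}
\begin{proof}
Regard $S = \Hom(T,U)$ as a subset of $\Hom(T,Y)$.
For any $g \in \Hom(T,Y)$ the map $h \circ g$ is constant, so $g \in S$ as soon as $g$ sends one point into $U$.
Thus $S(N,U) = S$ for all non-empty open $N$.
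The two conditions on $(f,\Phi)$ now show that $f(t_0) \in U$ if and only if $S \in \Phi$.
The subset in question is therefore $O_S$.

Pushing forward is a bijection from filters on $S$ to filters on $\Hom(T,Y)$ having $S$ as a member.
It respects the two conditions, because $S(N,V) \cap S = S(N, V \cap U)$, and it respects the topologies, because $O_{S'} \cap O_S = O_{S' \cap S}$.
\end{proof}

\begin{theorem}
\label{thm:tiny}
If $T$ is functionally trivial, then $\Map(T,-) : \cH \to \cS$ preserves all small colimits.
\end{theorem}
\begin{proof}
Each $|\Delta^n| \times T$ is non-empty and connected, so coproducts are preserved.

Let $Y$ be the double mapping cylinder of a span, with height function $h : Y \to [0,1]$.
Put $U_0 = h^{-1}[0,1)$, $U_1 = h^{-1}(0,1]$, and $U_{01} = U_0 \cap U_1$.
The square of inclusions formed by $U_{01}$, $U_0$, $U_1$, and $Y$ is equivalent in $\cH$ to the pushout square of the span.
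By lemma~\ref{lem:open}, $E(T,Y)$ is the union of the open subspaces $E(T,U_0)$ and $E(T,U_1)$, whose intersection is $E(T,U_{01})$.
The functor $\Sing$ takes a cover by two open sets to a homotopy pushout square \cite[Theorem~A.3.1]{HA}.
By \eqref{eq:low}, it follows that $\Map(T,-)$ preserves the pushout.
\end{proof}

\begin{remark}
When $T$ is compactly generated and Hausdorff, one may use the compact-open topology in place of $E(T,Y)$ in this argument.
The omnibus function space removes any such restriction on $T$.
\end{remark}

\section{Spaces with prescribed maps}

Say that a category has \strong{small coslices} if it has a class of objects, each of which is the domain of only a small set of morphisms.
In this section we realise every such category by functionally trivial spaces.

By a \strong{structure} we mean a topological space $Z$, possibly empty, equipped with three arbitrary relations $\rho_1, \rho_2, \rho_3 \subseteq Z^3$.
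Structures form a category $\Str$, whose morphisms are the continuous maps preserving each relation.

\begin{lemma}
\label{lem:structures}
If $\cD$ has small coslices, then there is a fully faithful functor $\cD^\op \to \Str$.
\end{lemma}
\begin{proof}
Choose an injection $\ell$ from the morphisms of $\cD$ to $\Ord$.
For an object $\sigma$, let $\Out(\sigma)$ be the set of morphisms with domain $\sigma$.
The pairs $(x,g)$ such that $x \in \Out(\sigma)$ and $g \circ x$ is defined form a non-empty small set.
Let $\lambda_\sigma$ be the least ordinal exceeding $\ell(g)$ for all these pairs.
Define $Z_\sigma$ to be the disjoint union of $\lambda_\sigma$, with the order topology, and the discrete space $\Out(\sigma)$, with the following relations:
\begin{align*}
\rho_1 &= \{ (0,0,0) \}, \\
\rho_2 &= \{ (\xi,\xi,\xi+1) : \xi + 1 < \lambda_\sigma \}, \\
\rho_3 &= \{ (x, \ell(g), g \circ x) : x \in \Out(\sigma) \text{ and } g \circ x \text{ is defined} \}.
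\end{align*}
Given $f : \sigma \to \tau$, we have $\lambda_\tau \le \lambda_\sigma$.
The inclusion of ordinals and the map $x \mapsto x \circ f$ together define a morphism $f^* : Z_\tau \to Z_\sigma$.
This is functorial, and it is faithful because $f^*(\id_\tau) = f$.

Let $\phi : Z_\tau \to Z_\sigma$ be any morphism.
By induction, $\phi(\xi) = \xi$ for all $\xi < \lambda_\tau$: use $\rho_1$ at zero, $\rho_2$ at successors, and continuity at limits.
Put $f = \phi(\id_\tau)$.
For each $g \in \Out(\tau)$, the triple $(\id_\tau, \ell(g), g)$ is in $\rho_3$, hence so is $(f, \ell(g), \phi(g))$.
As $\ell$ is injective, this says that $f \in \Out(\sigma)$, that $g \circ f$ is defined, and that $\phi(g) = g \circ f$.
Thus $f$ is a morphism $\sigma \to \tau$ and $\phi = f^*$.
\end{proof}

Next we reverse the variance.
For a structure $Z$, let $V(Z)$ be the powerset of $Z$, topologised as the product $\{0,1\}^Z$.
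It is a non-empty totally disconnected compact Hausdorff space.
We give it six ternary relations, where $k \in \{1,2,3\}$:
\begin{align*}
R_1 &= \{ (A,A,A) : A \subseteq Z \}, \\
R_2 &= \{ (A, A', Z \setminus (A \cap A')) : A, A' \subseteq Z \}, \\
R_3 &= \{ (A,A,A) : A \text{ is open in } Z \}, \\
R_{3+k} &= \{ (A,A',A'') : (A \times A' \times A'') \cap \rho_k = \emptyset \}.
\end{align*}

\begin{lemma}
\label{lem:dual}
Taking preimages is a bijection from the morphisms of structures $Z' \to Z$ to the continuous maps $V(Z) \to V(Z')$ that preserve $R_1, \dots, R_6$.
\end{lemma}
\begin{proof}
Every map $h : V(Z) \to V(Z')$ preserves $R_1$, and $h$ preserves $R_2$ exactly when it is a Boolean algebra homomorphism.
Suppose $h$ is a continuous homomorphism, and let $z' \in Z'$.
Then $\{ A : z' \in h(A) \}$ is an ultrafilter on $Z$ and a non-empty open subset of $V(Z)$.
The finite subsets of $Z$ are dense in $V(Z)$, so this ultrafilter is principal.
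Hence $h = \phi^{-1}$ for a unique function $\phi : Z' \to Z$.
Conversely, every map of the form $\phi^{-1}$ is a continuous homomorphism.

Now $\phi^{-1}$ preserves $R_3$ exactly when $\phi$ is continuous.
If $\phi$ preserves $\rho_k$, then clearly $\phi^{-1}$ preserves $R_{3+k}$; for the converse, consider triples of singletons.
\end{proof}

To turn these relations into topology, we use a theorem of Cook \cite{Cook}: there is a non-degenerate hereditarily indecomposable metric continuum $H$ such that, for every subcontinuum $C \subseteq H$, every continuous map $C \to H$ is either constant or the inclusion.
We also use two basic facts about metric continua \cite[Chapters~V and~XI]{Nadler}.
\begin{itemize}
\item If a proper subcontinuum lies in an open set $U$, then it lies in a strictly larger subcontinuum contained in $U$.
\item A non-degenerate indecomposable continuum has uncountably many composants, and they are dense and pairwise disjoint.
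\end{itemize}
Here the composant of a point is the union of the proper subcontinua containing it.

By the first fact, we may choose pairwise disjoint non-degenerate subcontinua $K_1, \dots, K_6$ of $H$.
Let $M_i$ be a composant of $K_i$.
Then $M_i$ is a directed union of continua, and both $M_i$ and its complement are dense in $K_i$.
Choose points $q_1, q'_1, q_2, q'_2, \dots$ of $K_i \setminus M_i$, all distinct, such that the pairs $(q_n, q'_n)$ are dense in $K_i \times K_i$.

Define a space $G_i$ by adjoining new points $p_1, p_2, \dots$ to $M_i$.
We declare $M_i$, with its given topology, to be an open subspace.
The basic neighbourhoods of $p_n$ are the sets $\{p_n\} \cup (M_i \cap N)$, where $N$ is an open subset of $K_i$ containing both $q_n$ and $q'_n$.

\begin{lemma}
\label{lem:gadget}
The space $G_i$ is first countable, Hausdorff, and functionally trivial, and $M_i$ is dense in it.
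\end{lemma}
\begin{proof}
First countability and density are immediate.
Distinct points of $G_i$ correspond to disjoint finite subsets of $K_i$, and these have disjoint neighbourhoods, so $G_i$ is Hausdorff.

Let $N, N' \subseteq K_i$ be non-empty and open, and choose $n$ with $q_n \in N$ and $q'_n \in N'$.
Then $p_n$ lies in the closures of both $M_i \cap N$ and $M_i \cap N'$.
So any two non-empty open subsets of $G_i$ have intersecting closures, which rules out a non-constant real-valued function.
\end{proof}

Given a structure $Z$, start with the space
\[
W = \bigl( V(Z) \times \{1,2,3\} \bigr) \amalg \{ u_4, u_5 \}.
\]
For each $i$ and each triple $x = (x_1,x_2,x_3) \in R_i$, attach a copy $G_{i,x}$ of $G_i$ to $W$, identifying $p_k$ with $(x_k,k)$ for $k = 1,2,3$ and with $u_k$ for $k = 4,5$.
Let $T(Z)$ be the resulting quotient space.
We call the $G_{i,x}$ its \strong{pieces}, and write $M_{i,x}$ for the copy of $M_i$ in $G_{i,x}$.

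Each piece is attached at five distinct points, so $W$ and the pieces are closed subspaces of $T(Z)$.
Because of $R_1$, the pieces cover $T(Z)$.
The sets $M_{i,x}$ are open and pairwise disjoint.
The complement of their union is the disjoint union of $W$ and a discrete space, so it is totally disconnected.

\begin{lemma}
\label{lem:glued}
The space $T(Z)$ is Hausdorff, compactly generated, and functionally trivial.
\end{lemma}
\begin{proof}
Let $t \ne t'$ be points of $T(Z)$.
Choose disjoint open sets $O, O' \subseteq W$ such that $t \in O$ if $t \in W$, and $t' \in O'$ if $t' \in W$.
Each piece meets $O \cup \{t\}$ and $O' \cup \{t'\}$ in two disjoint finite sets.
Separate these by disjoint open subsets of the piece that contain no further attaching points.
Adding these subsets to $O$ and $O'$ respectively, for all pieces, gives disjoint open neighbourhoods of $t$ and $t'$.

The space $T(Z)$ is compactly generated because it is a quotient of a disjoint union of a compact Hausdorff space and first countable spaces.
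It is functionally trivial because it is covered by functionally trivial pieces, all containing $u_4$.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Every continuous map $G_j \to T(Z)$ is either constant or the canonical map onto a piece $G_{j,x}$.
Every path in $T(Z)$ is constant.
\end{lemma}
\begin{proof}
Let $C \subseteq M_j$ be a continuum and let $f : C \to T(Z)$ be continuous.
We claim that $f$ is constant or is the canonical inclusion of $C$ in some $M_{j,x}$.
If $f$ misses all the $M_{i,x}$, then it is constant by total disconnectedness.
Otherwise, suppose $f(c) \in M_{i,x}$.
Let $U = f^{-1}(M_{i,x})$, and let $D$ be the union of all continua in $U$ that contain $c$.

By Cook's theorem, on each of these continua $f$ is either constant or the inclusion, and the latter forces $i = j$.
The continua form a directed family, so the same alternative holds on $D$.
Since $T(Z)$ is Hausdorff, it also holds on the closure $\overline{D}$ in $C$.
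In either case $f(\overline{D}) \subseteq M_{i,x}$.
Thus $D = \overline{D}$ is the largest continuum in the open set $U$ that contains $c$.
By the first fact above, $D = C$, which proves the claim.

As $M_j$ is a directed union of continua, any continuous map $M_j \to T(Z)$ is constant or the canonical map onto some $M_{j,x}$.
The first assertion follows, because $M_j$ is dense in $G_j$ and $T(Z)$ is Hausdorff.

Finally, choose a non-degenerate continuum $C \subseteq M_1$ and a continuous surjection $s : C \to [0,1]$.
If $\gamma$ were a non-constant path in $T(Z)$, then $\gamma \circ s$ would be injective, by the claim.
Then $s$ would be a homeomorphism, which is impossible because $C$ is indecomposable.
\end{proof}

A morphism $\phi : Z' \to Z$ induces a continuous map $T(\phi) : T(Z) \to T(Z')$.
Writing $h = \phi^{-1}$, it sends $(A,k)$ to $(h(A),k)$, fixes $u_4$ and $u_5$, and maps $G_{i,x}$ canonically onto $G_{i,h(x)}$.
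This defines a functor $T : \Str^\op \to \Top$.

\begin{theorem}
\label{thm:realisation}
The simplicial set $\Map(T(Z),T(Z'))$ is discrete, and $\phi \mapsto T(\phi)$ is a bijection from the morphisms $Z' \to Z$ to the non-constant continuous maps $T(Z) \to T(Z')$.
\end{theorem}
\begin{proof}
Discreteness holds because all paths in $T(Z')$ are constant.
The maps $T(\phi)$ are clearly non-constant and pairwise distinct.

Let $f : T(Z) \to T(Z')$ be continuous.
By lemma~\ref{lem:rigid}, on each piece $f$ is either constant or a canonical map, and a canonical map separates $u_4$ from $u_5$.
So if $f(u_4) = f(u_5)$, then $f$ is constant on every piece, and hence constant.

Otherwise, $f$ maps every piece $G_{i,x}$ canonically onto some piece $G_{i,x'}$.
The case $i = 1$ gives a function $h : V(Z) \to V(Z')$ such that $f(A,k) = (h(A),k)$ for $k = 1,2,3$.
It is continuous because $W$ is a subspace.
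For general $i$, comparing attaching points shows that $x' = h(x)$, so $h$ preserves $R_i$.
By lemma~\ref{lem:dual}, $h = \phi^{-1}$ for a morphism $\phi$, and then $f = T(\phi)$.
\end{proof}

\section{Resolving an \texorpdfstring{\inftyone}{(infinity,1)}-category}

Throughout this section, $\cV$ is either $\cS$ or $\cS_*$.
For an object $a$ of a locally small \inftyone-category $\cA$, let $y(a) : \cA^\op \to \cV$ be the functor $\Map(-,a)$, with a disjoint base point added when $\cV = \cS_*$.
Let $\PSh_\cV(\cA)$ be the closure of these objects under small colimits in $\Fun(\cA^\op,\cV)$.
Its objects are the \strong{small presheaves}, and it is locally small.

If $\cA$ is small, then every presheaf is small.
In general, for each small full subcategory $\cA' \subseteq \cA$, left Kan extension identifies $\PSh_\cV(\cA')$ with a full subcategory of $\PSh_\cV(\cA)$ closed under small colimits, and $\PSh_\cV(\cA)$ is the union of these subcategories.

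Let $\cE$ be locally small with small colimits.
If $\cV = \cS_*$, assume also that $\cE$ has a zero object, so that its mapping spaces are pointed.
Given $j : \cA \to \cE$, write $j^* X$ for the $\cV$-valued presheaf $\Map(j(-),X)$.
The presheaves $F$ for which $X \mapsto \Map(F, j^* X)$ is corepresentable include the $y(a)$ and are closed under small colimits.
We thus obtain a colimit-preserving functor $j_! : \PSh_\cV(\cA) \to \cE$, with $j_! y(a) \simeq j(a)$ and
\[
\Map(j_! F, X) \simeq \Map(F, j^* X).
\]

\begin{lemma}
\label{lem:recognition}
The functor $j_!$ is fully faithful provided that:
\begin{enumerate}
\item the canonical map $y(b)(a) \to \Map(j(a),j(b))$ is an equivalence for all $a$ and $b$; and
\item $\Map(j(a),-) : \cE \to \cV$ preserves small colimits for all $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (1), the unit $F \to j^* j_! F$ is an equivalence when $F = y(b)$.
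By (2), both sides preserve small colimits in $F$.
So the unit is an equivalence for all small $F$, and $\Map(j_! F', j_! F) \simeq \Map(F',F)$.
\end{proof}

Say that a quasicategory has \strong{small coslices} if it has a class of vertices, each of which is the initial vertex of only a small set of simplices.
The next lemma is the step that takes us beyond concrete categories.

\begin{lemma}
\label{lem:ordinals}
For every locally small \inftyone-category $\cC$, there are a quasicategory $\cA$ with small coslices and a fully faithful colimit-preserving functor $\PSh_\cV(\cC) \to \PSh_\cV(\cA)$.
\end{lemma}
\begin{proof}
We may assume that $\cC$ is a minimal quasicategory.
Then each full subcategory on a small set of objects is a small simplicial set \cite[Propositions~2.3.3.8 and~5.4.1.2]{HTT}.
Well-ordering the objects, we write $\cC$ as an increasing union of small full subcategories $\cC_\alpha$, for $\alpha \in \Ord$.
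Let
\[
\cA \subseteq \Ord^\op \times \cC
\]
be the full subcategory on the pairs $(\alpha,c)$ with $c \in \cC_\alpha$, and let $p : \cA \to \cC$ be the projection.
Thus the space of morphisms $(\alpha,c) \to (\gamma,e)$ is $\Map(c,e)$ if $\alpha \ge \gamma$, and is empty otherwise.
Let $\cA_\beta$ be the small full subcategory on the pairs with $\alpha \le \beta$.
A simplex with initial vertex $(\beta,c)$ lies in $\cA_\beta$, so $\cA$ has small coslices.

Restriction $p^*$ of presheaves preserves colimits.
We show that it preserves smallness and is fully faithful on small presheaves.
Let $p_! : \PSh_\cV(\cA) \to \PSh_\cV(\cC)$ be the colimit-preserving extension of $y \circ p$, so that $\Map(p_! G, F) \simeq \Map(G, p^* F)$.

Let $F$ be a small presheaf on $\cC$, and choose $\beta$ with $F \in \PSh_\cV(\cC_\beta)$.
The projection $p_\beta : \cA_\beta \to \cC_\beta$ has the fully faithful left adjoint $c \mapsto (\beta,c)$.
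Hence $p_\beta$ is a localisation, and $p_\beta^*$ is fully faithful.
Put $G = p_\beta^* F \in \PSh_\cV(\cA_\beta)$, and regard $G$ as a small presheaf on $\cA$ by left Kan extension.
The counit of $(p_\beta)_! \dashv p_\beta^*$ is an equivalence $p_! G \simeq F$.
Consider its transpose
\[
G \to p^* p_! G \simeq p^* F.
\]
At an object $(\alpha,c)$ with $\alpha \le \beta$, this is an equivalence by construction.
Suppose instead that $\alpha \ge \beta$.
The unit $G' \to p^* p_! G'$ is an equivalence at $(\alpha,c)$ when $G' = y(\gamma,e)$ with $\gamma \le \beta$, by our description of the mapping spaces of $\cA$.
Passing to colimits, the same holds for all $G' \in \PSh_\cV(\cA_\beta)$, and in particular for $G$.

Thus $p^* F \simeq G$ is small.
Moreover, for any small presheaf $F'$,
\[
\Map(F,F') \simeq \Map(p_! G, F') \simeq \Map(G, p^* F') \simeq \Map(p^* F, p^* F'). \qedhere
\]
\end{proof}

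It remains to replace $\cA$ by an ordinary category.

\begin{lemma}
\label{lem:flattening}
For every quasicategory $\cA$ with small coslices, there are an ordinary category $\cD$ with small coslices and a fully faithful colimit-preserving functor $\PSh_\cV(\cA) \to \PSh_\cV(\cD)$.
If $\cA$ is small, then $\cD$ is small and this functor has a left adjoint.
\end{lemma}
\begin{proof}
For vertices $a$ and $b$ of $\cA$, let $\bA(a,b)$ be the Kan complex of maps $\cA_{b/} \to \cA_{a/}$ over $\cA$.
This defines a simplicial category $\bA$.
By straightening and the Yoneda lemma \cite[Theorem~2.2.1.2 and Proposition~5.1.3.1]{HTT}, its homotopy-coherent nerve is equivalent to $\cA$.
Each $\bA(a,b)$ is small, and it is empty unless there is an edge $a \to b$.

The objects of $\cD$ are the pairs $(a,m)$, where $a$ is a vertex of $\cA$ and $m \ge 0$.
A morphism $(a,m) \to (b,n)$ is a pair $(\theta,f)$, where $\theta : [n] \to [m]$ is monotone and $f$ is an $n$-simplex of $\bA(a,b)$.
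Composition is given by
\[
(\theta',g) \circ (\theta,f) = (\theta \circ \theta', \ g \circ \theta'^* f).
\]
Clearly $\cD$ has small coslices, and is small if $\cA$ is.

Call a presheaf on $\cD$ \emph{steady} if it inverts all the morphisms of the form $(\theta,\id)$.
The steady small presheaves form a full subcategory $\cE \subseteq \PSh_\cV(\cD)$ closed under small colimits.

For fixed $b$, the objects $(b,n)$ and the morphisms $(\theta,\id)$ form a simplicial object of $\cD$.
Let $J_b$ be the simplicial presheaf whose $n$-simplices are represented by $(b,n)$.
Explicitly,
\[
J_b(a,m) = \Delta^m \times \bA(a,b),
\]
and $(\theta,\id)$ acts by $\theta \times \id$.
Postcomposition in $\bA$ makes $b \mapsto J_b$ a simplicial functor.
After applying $\mathrm{Ex}^\infty$, and adding a disjoint base point if $\cV = \cS_*$, we obtain a functor $j : \cA \to \Fun(\cD^\op,\cV)$.
The formula shows that $j(b)$ is steady.
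Since a simplicial set is the homotopy colimit of its sets of simplices, $j(b)$ is the colimit of the $y(b,n)$ over $\Delta^\op$.
In particular it is small, so $j$ takes values in $\cE$.

If $F$ is steady, then $F(a,\bullet)$ is a diagram of equivalences indexed by the weakly contractible category $\Delta$.
Hence
\begin{equation}
\label{eq:steady}
\Map(j(a),F) \simeq \lim_{[n] \in \Delta} F(a,n) \simeq F(a,0),
\end{equation}
the equivalence being evaluation at the vertex $\id$ of $J_a(a,0)$.
This verifies condition (2) of lemma~\ref{lem:recognition}.
It also verifies condition (1), since the composite $\bA(a,b) \to \Map(J_a,J_b) \to J_b(a,0) = \bA(a,b)$ is the identity.
So $j_! : \PSh_\cV(\cA) \to \cE$ is fully faithful.

Suppose $\cA$ is small.
Then $j^*$ is right adjoint to $j_!$, and it is conservative on $\cE$ by \eqref{eq:steady}.
Hence $j_!$ is an equivalence onto $\cE$.
Finally, $\cE$ consists of the objects that are local for a small set of morphisms, so it is reflective in $\PSh_\cV(\cD)$ \cite[Proposition~5.5.4.15]{HTT}.
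\end{proof}

\begin{theorem}
\label{thm:resolution}
For every locally small \inftyone-category $\cC$, there are an ordinary category $\cD$ with small coslices and a fully faithful colimit-preserving functor $\PSh_\cV(\cC) \to \PSh_\cV(\cD)$.
\end{theorem}
\begin{proof}
Compose the functors of lemmas~\ref{lem:ordinals} and~\ref{lem:flattening}.
\end{proof}

\section{The embedding theorems}

Let $\cW \subseteq \cH$ be the full subcategory of weakly contractible spaces, that is, of those $Y$ for which $\Map(1,Y) = \Sing Y$ is contractible.
The point $1$ is a zero object of $\cW$.
For any space $X$, let $QX$ be the pushout in $\cH$ of the span
\[
1 \leftarrow |\Sing X| \to X.
\]

\begin{lemma}
\label{lem:reflection}
The functor $Q$ is left adjoint to the inclusion $\cW \to \cH$; in particular, $\cW$ has small colimits.
If $T$ is functionally trivial, then $\Map(QT,-) : \cW \to \cS_*$ preserves small colimits.
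\end{lemma}
\begin{proof}
The functor $\Map(1,-)$ preserves pushouts, by theorem~\ref{thm:tiny}, and it inverts $|\Sing X| \to X$.
So $QX \in \cW$.
If $Y \in \cW$, then $\Map(1,Y)$ and $\Map(|\Sing X|,Y)$ are both contractible, so $\Map(QX,Y) \to \Map(X,Y)$ is an equivalence.
This proves the first assertion.

Since $\Map(1,-)$ preserves colimits, $\cW$ is closed in $\cH$ under pushouts and filtered colimits.
On $\cW$ we have $\Map(QT,-) \simeq \Map(T,-)$, which preserves these colimits as a functor to $\cS$, by theorem~\ref{thm:tiny}.
It therefore preserves them as a functor to $\cS_*$, where they are computed on underlying spaces.
It also preserves the zero object.
A functor preserving the initial object, pushouts, and filtered colimits preserves all small colimits.
\end{proof}

Let $\cD$ be a category with small coslices.
With $Z_\sigma$ as in lemma~\ref{lem:structures}, put $T_\sigma = T(Z_\sigma)$.
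This is a covariant functor $\cD \to \Top$ whose values are functionally trivial.
By theorem~\ref{thm:realisation}, there is an isomorphism of discrete simplicial sets
\begin{equation}
\label{eq:maps}
\Map(T_\sigma,T_\tau) \cong \cD(\sigma,\tau) \amalg \{ \text{constant maps} \}.
\end{equation}

\begin{lemma}
\label{lem:pointed}
The functor $\sigma \mapsto QT_\sigma$ extends to a fully faithful colimit-preserving functor $\PSh_{\cS_*}(\cD) \to \cW$.
Its values are homotopy equivalent to compactly generated Hausdorff spaces.
\end{lemma}
\begin{proof}
We apply lemma~\ref{lem:recognition} with $\cE = \cW$.
Condition (2) is lemma~\ref{lem:reflection}.
For condition (1), note that $|\Sing T_\tau|$ is the underlying set of $T_\tau$ with the discrete topology, because all paths in $T_\tau$ are constant.
By theorem~\ref{thm:tiny}, the space $\Map(QT_\sigma,QT_\tau) \simeq \Map(T_\sigma,QT_\tau)$ is therefore the homotopy pushout of
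\[
1 \leftarrow \{ \text{constant maps} \} \to \Map(T_\sigma,T_\tau).
\]
By \eqref{eq:maps}, this is $\cD(\sigma,\tau)$ with a disjoint base point, as required.

Colimits in $\cW$ are obtained by applying $Q$ to colimits in $\cH$.
Thus every value of the functor is built from the $T_\sigma$ and CW complexes by iterated small colimits in $\cH$.
The last assertion follows from lemma~\ref{lem:glued} and the closure property noted in section~1.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\cC$ be a locally small \inftyone-category.
\begin{enumerate}
\item If $\cC$ has a zero object, then there is a fully faithful functor $\cC \to \cH$.
\item In any case, there is a functor $X : \cC \to \cH$ that, together with the constant maps, induces equivalences
\[
\Map_\cC(a,b) \amalg 1 \simeq \Map(X(a),X(b)).
\]
\end{enumerate}
In both statements, the values of the functor may be taken to be weakly contractible compactly generated Hausdorff spaces.
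\end{theorem}
\begin{proof}
Theorem~\ref{thm:resolution} and lemma~\ref{lem:pointed} provide fully faithful functors
\[
\PSh_{\cS_*}(\cC) \to \PSh_{\cS_*}(\cD) \to \cW \subseteq \cH
\]
whose composite takes values of the required kind.
Precomposing with $y$ proves (2).

For (1), let $\bar{y}(a)$ be the presheaf $\Map_\cC(-,a)$, pointed by the zero morphisms.
It is the cofibre of $y(0) \to y(a)$, so it is small.
Furthermore, $\Map(\bar{y}(a),\bar{y}(b))$ is the fibre of $\Map_\cC(a,b) \to \Map_\cC(0,b)$, which is $\Map_\cC(a,b)$.
So $\bar{y} : \cC \to \PSh_{\cS_*}(\cC)$ is fully faithful, and we precompose with $\bar{y}$ instead.
\end{proof}

\begin{corollary}
\label{cor:ordinary}
A category is equivalent to a full subcategory of $\Ho(\Top)$ consisting of path-connected spaces if and only if it is locally small and has zero morphisms.
\end{corollary}
\begin{proof}
Necessity was explained in the introduction.
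Conversely, a category with zero morphisms is a full subcategory of one with a zero object: adjoin an object with exactly one morphism to and from each object, and let the composites through it be the zero morphisms.
Apply theorem~\ref{thm:main} and pass to homotopy categories.
\end{proof}

Now let $B = T(\emptyset)$.
Concretely, $B$ is obtained by gluing $G_1, \dots, G_6$ together along the five points $p_1, \dots, p_5$.
All paths in $B$ are constant, so every $\Map(X,B)$ is discrete.
The mapping spaces of $\cH_{/B}$, which are homotopy fibres of the maps $\Map(X,Y) \to \Map(X,B)$, are therefore strict fibres.
In other words, $\cH_{/B}$ is the homotopy-coherent nerve of the simplicial category of spaces over $B$.
By \cite[Proposition~1.3.4.7]{HA} again, it is the localisation of $\Top_{/B}$ at the fibrewise homotopy equivalences.

The empty structure is initial in $\Str$, so $\sigma \mapsto T_\sigma$ lifts to a functor $\cD \to \Top_{/B}$.

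\begin{lemma}
\label{lem:fibrewise}
The induced functor $\cD \to \cH_{/B}$ satisfies both conditions of lemma~\ref{lem:recognition}, with $\cV = \cS$.
\end{lemma}
\begin{proof}
The map $T_\sigma \to B$ is not constant, so no constant map $T_\sigma \to T_\tau$ lies over $B$.
Condition (1) thus follows from \eqref{eq:maps}.
For condition (2), the functor in question is the composite
\[
\cH_{/B} \to \cS_{/\Map(T_\sigma,B)} \to \cS,
\]
where the second functor takes the fibre over the given map $T_\sigma \to B$.
The first preserves colimits by theorem~\ref{thm:tiny}, and the second does so because colimits in $\cS$ are stable under pullback.
\end{proof}

\begin{theorem}
\label{thm:base}
For every locally small \inftyone-category $\cC$, there is a fully faithful colimit-preserving functor $\PSh_\cS(\cC) \to \cH_{/B}$.
In particular, $\cC$ is equivalent to a full subcategory of $\cH_{/B}$, and every locally small category is equivalent to a full subcategory of the category of spaces over $B$ and fibrewise homotopy classes of maps.
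\end{theorem}
\begin{proof}
Combine theorem~\ref{thm:resolution} with lemmas~\ref{lem:recognition} and~\ref{lem:fibrewise}, and precompose with the Yoneda embedding.
\end{proof}

\begin{remark}
\label{rem:vopenka}
Suppose Vop\v{e}nka's principle holds in our universe: among any proper class of first-order structures in a common language, one embeds elementarily in another.
Then corollary~\ref{cor:ordinary} fails for CW complexes.
Indeed, consider a category with a proper class of objects whose only morphisms are zeros and identities, no identity being zero.
If it were realised by CW complexes $X_i$, then these would be non-empty and non-contractible, and every map $X_i \to X_j$ with $i \ne j$ would be null-homotopic.
But there would be an elementary embedding $\Sing X_i \to \Sing X_j$ for some $i \ne j$.
It would be injective on $\pi_0$ and on all homotopy groups, because homotopy of simplices in a Kan complex is a first-order condition.
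So $X_i$ would be contractible after all.
\end{remark}

\section{Localisations of the category of spaces}

For presentable \inftyone-categories, the embeddings can be chosen to have retractions, and these retractions are localisations.
Since localisations do not compose in general, we need a slightly stronger notion.
Call a functor a \strong{surjective localisation} if it exhibits its codomain as the localisation at the morphisms it inverts, and every morphism of the codomain is equivalent, in the arrow category, to the image of a morphism.
The functors $\Top \to \cH$ and $\Top_{/B} \to \cH_{/B}$ are examples.

\begin{lemma}
\label{lem:composite}
A functor with a fully faithful left or right adjoint is a surjective localisation.
A composite of surjective localisations is a surjective localisation.
\end{lemma}
\begin{proof}
A functor with a fully faithful adjoint is a localisation by \cite[Proposition~5.2.7.12]{HTT} or its dual, and the adjoint supplies preimages of morphisms.

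Let $L$ and $L'$ be surjective localisations such that $L' L$ is defined.
Precomposition with $L' L$ is fully faithful, being a composite of fully faithful functors.
Suppose $F$ inverts every morphism that $L' L$ inverts.
Then $F \simeq F' L$ for some $F'$.
Any morphism inverted by $L'$ is equivalent to some $L(f)$ with $L' L(f)$ invertible, so it is inverted by $F'$.
Hence $F'$ factors through $L'$.
The condition on morphisms is clearly stable under composition.
\end{proof}

\begin{theorem}
\label{thm:localisation}
Let $\cK$ be a presentable \inftyone-category.
Then $\cK$ is a localisation of $\Top_{/B}$.
If $\cK$ has a zero object, then it is also a localisation of $\Top$.
The localisation functor factors through a colimit-preserving functor $\cH_{/B} \to \cK$, respectively $\cH \to \cK$, that has a fully faithful section.
\end{theorem}
\begin{proof}
There is a small quasicategory $\cC$ such that $\cK$ is a reflective subcategory of $\PSh_\cS(\cC)$ \cite[Theorem~5.5.1.1]{HTT}.
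If $\cK$ has a zero object, then, passing to pointed objects, it is also a reflective subcategory of $\PSh_{\cS_*}(\cC)$.
By lemma~\ref{lem:flattening}, there is a small category $\cD$ such that $\PSh_\cV(\cC)$ is reflective in $\PSh_\cV(\cD)$.

Since $\cD$ is small, the fully faithful functors
\[
\PSh_\cS(\cD) \to \cH_{/B}, \qquad \PSh_{\cS_*}(\cD) \to \cW
\]
supplied by lemmas~\ref{lem:fibrewise} and~\ref{lem:pointed} have right adjoints $j^*$.
These preserve small colimits, by condition (2) of lemma~\ref{lem:recognition}.
We obtain chains of functors as below, the second when $\cK$ has a zero object:
\begin{gather*}
\Top_{/B} \to \cH_{/B} \xrightarrow{j^*} \PSh_\cS(\cD) \to \PSh_\cS(\cC) \to \cK, \\
\Top \to \cH \xrightarrow{Q} \cW \xrightarrow{j^*} \PSh_{\cS_*}(\cD) \to \PSh_{\cS_*}(\cC) \to \cK.
\end{gather*}
In each chain, every functor after the first preserves small colimits and has a fully faithful adjoint on one side.
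The composite of those adjoints is the required section, and lemma~\ref{lem:composite} shows that the composite of the whole chain is a localisation.
\end{proof}

\end{document}
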